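\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\def\CC{{\mathbb C}}
\def\Prob{{\mathbb P}}
\def\Exp{{\mathbb E}}
\def\Id{{\bf I}}
\def\ii{{\rm i}}
\def\op{{\rm op}}
\def\OO{{\cal O}}
\def\sgn{\operatorname{sgn}}
\def\supp{\operatorname{supp}}
\def\diag{\operatorname{diag}}
\def\trace{\operatorname{trace}}
\def\Real{\operatorname{Re}}

\title{A Short Analysis of Sparse MIMO Radar}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Strohmer and Friedlander that the
normalized lasso locates the targets of a generic sparse scene from noisy MIMO
radar measurements. The only non-elementary tools are Gaussian concentration
and the Golden--Thompson inequality. No theorem on the lasso or on random
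submatrices is quoted. The proof treats both antenna geometries at once,
removes a factor equal to the number of transmit antennas from the sparsity
condition, and extends to moving targets.
\end{abstract}

\section{Introduction}\label{s:intro}

A MIMO (multi-input multi-output) radar sends different waveforms from several
antennas and records the echoes at several others. After discretization the
data take the form $y=Ax+w$, where $x$ lists the reflectivities of the
range-azimuth cells and $w$ is noise. There are usually more cells than
measurements, but few cells are occupied, so sparse recovery methods
apply~\cite{HS09}.

Strohmer and Friedlander~\cite[Theorem~1]{SF} gave conditions under which, for
Gaussian waveforms, the lasso finds exactly the occupied cells. They estimate
the operator norm and the coherence of $A$, and then invoke a complex version
of a theorem of Cand\`es and Plan~\cite{CP}. That theorem rests on Tropp's
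bounds for random submatrices~\cite{Tr08a,Tr08b}, which use decoupling and the
noncommutative Khintchine inequality. Later proofs of such bounds use matrix
Chernoff or Freedman inequalities, still after decoupling~\cite{CD,Sch}.
Dorsch and Rauhut~\cite{DR} analyzed the same radar model for deterministic
supports.

In this paper we prove the theorem without these results. The argument has
three steps.

\begin{itemize}
\item A Fourier transform in time makes every entry of $A^*A$ a sum of
independent variables and bounds $AA^*$ by a diagonal matrix. This replaces the
block-Toeplitz computation, the Hanson--Wright inequality and the three-case
coherence estimate of~\cite{SF}.

\item We reveal the targets one at a time. Each new target adds one column to
the upper triangular part of their Gram matrix, and a Chernoff bound applies
directly to these columns. No decoupling is needed, nor any change of the
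sampling model. The triangular splitting is familiar from the martingale
approach to $U$-statistics~\cite{Hall}.

\item We construct the lasso solution as the fixed point of a contraction and
verify it by a single inequality, the same for occupied and empty cells.
Constructing a candidate on the true support is standard~\cite{CP,Wai}, and our
contraction is a clipped form of iterative soft thresholding~\cite{DDD}. The
fixed point is an odd Lipschitz function of the phases and the noise, so it
concentrates. Oddness and Gaussian concentration are combined in a similar way
in~\cite{Chen}, for a different iteration.
\end{itemize}

The third step also supplies the passage from real to complex signals, whose
details are left to the reader in~\cite{SF}. This passage needs an argument.
The explicit solution formula in~\cite{CP} relies on the fact that a small
perturbation preserves a real sign, whereas it does change a complex phase. For
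the related group lasso, the coherence-based guarantee of~\cite{EJ} requires
amplitudes that grow with the sparsity.

Section~\ref{s:setup} describes the model. Section~\ref{s:nodoppler} states and
proves the main theorem, and Section~\ref{s:doppler} adds the Doppler effect.
Section~\ref{s:conclusion} concludes. Appendix~A contains three standard tail
bounds, and Appendix~B explains why the lasso has to be normalized.

\subsection{Notation}

For a matrix $M$ we write $M_j$ for its $j$-th column, $M_I$ for the columns
indexed by $I$, and $M_{J,I}$ for the submatrix with rows $J$ and columns $I$.
Thus $M_{j,k}$ is an entry and $M_{j,I}$ is a row vector. The identity matrix
is $\Id$, the operator norm is $\|\cdot\|_\op$, and $\preceq$ is the
semidefinite order. For $\zeta\ne0$ we put $\sgn\zeta=\zeta/|\zeta|$. A
variable $X\sim{\cal CN}(0,\sigma^2)$ satisfies
$\Prob(|X|\ge t)=e^{-t^2/\sigma^2}$. Constants implied by $\OO(\cdot)$ are
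absolute. Throughout, the measurement matrix has $N$ rows and $m\ge2$ columns,
and
\[
L:=\log m .
\]

\section{Problem formulation and signal model}\label{s:setup}

We use the model of~\cite{SF}. There are $N_T$ transmit antennas and $N_R$
receive antennas, and each receiver takes $N_t$ samples, so that $N=N_RN_t$.
The array manifolds are
\[
a_T(\beta)=\big(e^{2\pi\ii d_T\beta q}\big)_{q=0}^{N_T-1},\qquad
a_R(\beta)=\big(e^{2\pi\ii d_R\beta p}\big)_{p=0}^{N_R-1},
\]
with spacings $(d_T,d_R)=(\frac12,\frac{N_T}2)$ or $(\frac{N_R}2,\frac12)$.
The sampled waveforms are the columns of an $N_t\times N_T$ matrix $S$ with
independent ${\cal CN}(0,1/N_T)$ entries.

\subsection{The model for the azimuth-delay domain}\label{ss:nodoppler}

The azimuth $\beta$ runs through $N_\beta=N_RN_T$ consecutive multiples of
$2/N_\beta$. The delay $\tau$, measured in sampling intervals, runs through
$N_\tau$ consecutive integers and acts by the cyclic shift $T_\tau$ on
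$\CC^{N_t}$. Here $N_\tau\le N_t$, since further delays would repeat earlier
ones. The matrix $A$ has the $m=N_\tau N_\beta$ columns
\[
a_R(\beta)\otimes T_\tau Sa_T(\beta)=(\Id\otimes T_\tau S)\,a(\beta),
\qquad\text{where } a(\beta):=a_R(\beta)\otimes a_T(\beta).
\]
We observe $y=Ax+w$, where $w$ has independent ${\cal CN}(0,\sigma^2)$ entries
and $\sigma>0$.

For either spacing, $2(d_Rp+d_Tq)$ takes each of the values
$0,\dots,N_\beta-1$ once. The vectors $a(\beta)$ are therefore the columns of a
Fourier matrix:
\begin{equation}\label{virtual}
a(\beta)^*a(\beta')=N_\beta\,\delta_{\beta,\beta'},\qquad
\sum_\beta a(\beta)a(\beta)^*=N_\beta\,\Id .
\end{equation}
The spacings enter the proof only through~\eqref{virtual}.

\subsection{The model for the azimuth-delay-Doppler domain}\label{ss:doppler}

For moving targets, the Doppler shift $f$ runs through $N_f\le N_t$ consecutive
integers and acts by $M_f=\diag(e^{2\pi\ii fl/N_t})_{l=0}^{N_t-1}$. The matrix
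$A$ then has the $m=N_\tau N_fN_\beta$ columns
$a_R(\beta)\otimes M_fT_\tau Sa_T(\beta)$.

\subsection{The target model}

In the {\em generic $K$-sparse target model}, the support $I$ of $x$ is a
uniformly random set of $K\ge1$ cells. The moduli $|x_k|$, $k\in I$, are
arbitrary positive numbers, which may depend on $I$. Given $I$, the phases
$s_k=\sgn x_k$ are independent and uniform on the unit circle. The scene, the
waveforms and the noise are independent.

\subsection{The recovery algorithm -- Debiased Lasso}

Let $D=\diag(\|A_j\|_2)$ or $D=\sqrt N\,\Id$. All results below hold for both
choices. Put
\[
\Psi=AD^{-1},\qquad z=Dx,\qquad H=\Psi^*\Psi-\Id,
\]
so that $y=\Psi z+w$. The {\em debiased lasso} first minimizes
\begin{equation}\label{lasso}
\Lambda(v)=\tfrac12\|\Psi v-y\|_2^2+\lambda\|v\|_1,\qquad v\in\CC^m .
\end{equation}
It then returns the least squares solution $\tilde x$ of $A\tilde x=y$ among the
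vectors that vanish outside the support of the minimizer.

The choice $D=\diag(\|A_j\|_2)$ gives the program analyzed in the proof
of~\cite[Theorem~1]{SF}. The statement of that theorem omits $D$, and the proof
asserts that this does not affect the support. In fact the stated value of
$\lambda$ is correct only after normalization; see Appendix~B.

\section{Recovery of targets in the Doppler-free case}\label{s:nodoppler}

\begin{theorem}\label{th:main}
There is an absolute constant $c_0>0$ with the following property. Let $A$ be
as in Subsection~\ref{ss:nodoppler}, with either spacing and with
$N_t\ge\sqrt{N_\beta}$. Let $x$ follow the generic $K$-sparse target model,
where
\begin{equation}\label{hyp}
K\le\frac{c_0N_\tau N_R}{\log m}\qquad\text{and}\qquad
\min_{k\in I}|x_k|>\frac{10\sigma}{\sqrt{N_RN_t}}\sqrt{2\log m},
\end{equation}
and let $\lambda=2\sigma\sqrt{2\log m}$. Then, with probability at least
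$1-1/m$, the minimizer of~\eqref{lasso} is unique and the debiased lasso
satisfies
\begin{equation}\label{concl}
\supp(\tilde x)=\supp(x)\qquad\text{and}\qquad
\frac{\|\tilde x-x\|_2}{\|x\|_2}\le\frac{\sigma\sqrt{12N_tN_R}}{\|y\|_2}.
\end{equation}
\end{theorem}

\noindent{\bf Remark:}
\begin{itemize}
\item[(i)] This contains~\cite[Theorem~1]{SF}, normalized as above. That
theorem assumes $N_\tau\ge\sqrt{N_\beta}$, $N_t\ge128$ and $N_t\ge L^3$, and
its bound on $K$ has an additional factor $3N_T$ in the denominator. Each of
its two success probabilities contains a factor $1-p_2$ with
$p_2\ge(2-6/N_t)/N_\beta\ge1/m$.

\item[(ii)] As in~\cite{SF}, the constant $c_0$ is not specified. The value
produced by our proof is very small, and we make no attempt to improve it.
\end{itemize}

We prove three lemmas, which use in turn the randomness of the waveforms, of
the support, and of the phases and the noise. We begin with the waveforms.

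\begin{lemma}\label{le:radar}
Let $A$ be as in Subsection~\ref{ss:nodoppler}, with $2^{16}\le m\le N_t^4$.
With probability $1-\OO(m^{-2})$ we have $N/2\le D_{j,j}^2\le3N/2$ for all $j$,
and
\[
\max_{j,k}|H_{j,k}|\le2m^{-1/16},\qquad
\max_j\|H_j\|_2^2\le12N_T,\qquad
\|\Psi\|_\op^2\le24N_TL .
\]
\end{lemma}

\begin{proof}
Write $n=N_t$ and $B=A^*A/N$, and let $F$ be the unitary Fourier matrix of
order $n$, so that $FT_\tau=\diag(e^{-2\pi\ii\omega\tau/n})F$. The matrix $FS$
has the same law as $S$. In particular its rows $g_\omega$ are independent. Put
\[
\xi_\omega(\beta)=g_\omega a_T(\beta)\sim{\cal CN}(0,1),\qquad
P_\omega=\|g_\omega\|_2^2 .
\]
Since $P_\omega$ is an average of standard exponential variables, Jensen's
inequality gives $\Exp P_\omega^q\le q!$ for all integers $q\ge1$, and
$\Exp e^{P_\omega/2}\le2$.

For $j=(\tau,\beta)$ and $k=(\tau',\beta')$, Parseval's identity gives
\begin{equation}\label{entry}
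B_{j,k}=\frac{a_R(\beta)^*a_R(\beta')}{N_R}\cdot\frac1n\sum_\omega
e^{2\pi\ii\omega(\tau-\tau')/n}\,\overline{\xi_\omega(\beta)}\,\xi_\omega(\beta').
\end{equation}
Here $\Exp\,\overline{\xi_\omega(\beta)}\xi_\omega(\beta')
=a_T(\beta)^*a_T(\beta')/N_T$, so $\Exp B=\Id$ by~\eqref{virtual}.

Again by~\eqref{virtual},
$AA^*=N_\beta\,\Id\otimes\sum_\tau T_\tau SS^*T_\tau^*$. Extending the sum to
all $n$ shifts can only increase it, and the full sum equals
$nF^*\diag(P_\omega)F$. Hence
\begin{equation}\label{frame}
AA^*\preceq NN_T\;\Id\otimes F^*\diag(P_\omega)F .
\end{equation}
Since $\|B_j\|_2^2=N^{-2}A_j^*AA^*A_j$, it follows that
\begin{equation}\label{norms}
\begin{gathered}
\|B\|_\op\le N_T\max_\omega P_\omega,\\
\|B_j\|_2^2\le\frac{N_T}n\sum_\omega P_\omega|\xi_\omega(\beta)|^2
\le N_T\cdot\frac1n\sum_\omega\frac{P_\omega^2+|\xi_\omega(\beta)|^4}2 .
\end{gathered}
\end{equation}
The last average has mean at most $2$.

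We apply Lemma~\ref{le:moment} to this average and to~\eqref{entry}. There are
at most $2m^2$ averages in all, and $n^{-16}\le m^{-4}$. So with probability
$1-\OO(m^{-2})$,
\[
|(B-\Id)_{j,k}|\le n^{-1/4}\le m^{-1/16}\le\tfrac12
\quad\text{and}\quad\|B_j\|_2^2\le3N_T\qquad\text{for all }j,k.
\]
If $n>m^4$, this already gives $\|B\|_\op\le1+mn^{-1/4}\le2$. If $n\le m^4$,
then $\Prob(\max_\omega P_\omega>12L)\le2nm^{-6}\le2m^{-2}$. In both cases we
may assume $\|B\|_\op\le12N_TL$.

Finally, $D_{j,j}^2/N$ equals $B_{j,j}$ or $1$, so it lies in
$[\frac12,\frac32]$, and $H_{j,j}$ equals $0$ or $B_{j,j}-1$. Hence
$|H_{j,k}|\le2|(B-\Id)_{j,k}|\le2|B_{j,k}|$ for all $j,k$, and
$\|\Psi\|_\op^2\le2\|B\|_\op$.
\end{proof}

Next we fix the matrix and draw the support. Estimates of the following kind
are due to Tropp~\cite{Tr08a,Tr08b}.

\begin{lemma}\label{le:support}
Let $c=10^{-6}$, $m\ge3$ and $K\le m/2$. Let $\Psi\in\CC^{N\times m}$ and
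$H=\Psi^*\Psi-\Id$ satisfy
\begin{equation}\label{global}
\max_{j,k}|H_{j,k}|\le\frac cL,\qquad
\frac Km\max_j\|H_j\|_2^2\le\frac cL,\qquad
\frac Km\|\Psi\|_\op^2\le c .
\end{equation}
Then a uniformly random set $I$ of $K$ indices satisfies, with probability at
least $1-2m^{-2}$,
\begin{equation}\label{local}
\max_{1\le j\le m}\|H_{j,I}\|_2^2\le\frac{7c}L
\qquad\text{and}\qquad\|H_{I,I}\|_\op\le\frac12 .
\end{equation}
\end{lemma}

\begin{proof}
Draw the elements $i_1,\dots,i_K$ of $I$ one at a time, and put
$J_t=\{i_1,\dots,i_t\}$. Given the past, $i_t$ takes each value with
probability at most $2/m$.

For fixed $j$, Lemma~\ref{le:chernoff} applies to the scalars $H_{j,i_t}$ with
$R=c^2/L^2$ and $\nu=2c/L$. Since $2\nu+3RL\le7c/L$, a union bound over $j$
shows that the first inequality in~\eqref{local} fails with probability at most
$m^{-2}$.

Now order $I$ as drawn. The $t$-th column $u_t\in\CC^K$ of the strictly upper
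triangular part of $H_{I,I}$ is $\Psi_{J_{t-1}}^*\Psi_{i_t}$, padded with
zeros. Put $v_t=u_t$ if
\begin{equation}\label{stop}
\|u_t\|_2^2\le7c/L\qquad\text{and}\qquad\|\Psi_{J_{t-1}}\|_\op^2\le2,
\end{equation}
and $v_t=0$ otherwise. The second condition depends only on the past. When it
holds, the conditional mean of $v_tv_t^*$ has norm at most
\[
\frac2m\Big\|\sum_{k=1}^m\Psi_{J_{t-1}}^*\Psi_k\Psi_k^*\Psi_{J_{t-1}}\Big\|_\op
\le\frac4m\|\Psi\|_\op^2\le\frac{4c}K .
\]
So Lemma~\ref{le:chernoff} applies with $R=7c/L$ and $\nu=4c$. It shows that
$V=[v_1,\dots,v_K]$ satisfies $\|V\|_\op^2\le29c$, except with probability at
most $m^{-2}$.

Suppose that neither failure occurs. We show by induction that $v_t=u_t$ for
all $t$, starting from $v_1=u_1=0$. If this is true up to time $t$, then the
strictly upper triangular part of $H_{J_t,J_t}$ is a submatrix of $V$, and so
\begin{equation}\label{induct}
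\|H_{J_t,J_t}\|_\op\le2\|V\|_\op+c/L\le\tfrac12 .
\end{equation}
This gives the second condition of~\eqref{stop} at time $t+1$. The first holds
because $\|u_{t+1}\|_2\le\|H_{i_{t+1},I}\|_2$. The induction is complete,
and~\eqref{induct} with $t=K$ proves the lemma.
\end{proof}

Finally we fix the support as well, and draw the phases and the noise.

\begin{lemma}\label{le:lasso}
Let $m\ge3$, let $\Psi$ and $I$ satisfy~\eqref{local}, and let
$\|\Psi_j\|_2^2\le\frac32$ for all $j$. Let $\lambda=2\sigma\sqrt{2L}$. Let $z$
be supported on $I$ with $z_k=r_ks_k$, where the $r_k\ge2\lambda$ are fixed and
the $s_k$ are independent uniform phases, independent of $w$. Then, with
probability at least $1-5m^{-2}$, we have $\|\Psi^*w\|_\infty<\frac34\lambda$,
and~\eqref{lasso} has a unique minimizer, whose support is $I$.
\end{lemma}

\begin{proof}
By scaling we may assume $\lambda=1$, so that $\sigma^2=1/(8L)$. Let $\Pi$ be
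the coordinatewise projection onto the closed unit disc. As for every
projection onto a closed convex set, both $\Pi$ and ${\rm id}-\Pi$ are
$1$-Lipschitz. Consider the following equation for $h\in\CC^I$:
\begin{equation}\label{fixed}
h=p-\Pi(z_I+p),\qquad\text{where } p=\Pi(\Psi_I^*w-H_{I,I}h).
\end{equation}
Its right side equals $({\rm id}-\Pi)(z_I+p)-z_I$, which is $1$-Lipschitz in
$p$. By~\eqref{local} it is therefore $\frac12$-Lipschitz in $h$ and
$\sqrt{3/2}$-Lipschitz in $w$. It is also $2$-Lipschitz in $s$, because
$|z_k+p_k|\ge r_k-1\ge1$ gives
\[
\Pi(z_k+p_k)=\sgn(z_k+p_k)=\Pi\Big(\frac{r_ks_k+p_k}{r_k-1}\Big),
\qquad\text{and}\qquad\frac{r_k}{r_k-1}\le2 .
\]
By the contraction principle, \eqref{fixed} has a unique solution $h=h(s,w)$,
and
\[
\|h(s,w)-h(s',w')\|_2\le4\|s-s'\|_2+\sqrt6\,\|w-w'\|_2 .
\]
Uniqueness gives $h(-s,-w)=-h(s,w)$. As $h$ is bounded and $(s,w)$ is
symmetrically distributed, $\Exp h=0$.

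Write $w=\sigma(\gamma'+\ii\gamma'')/\sqrt2$ and
$s_k=e^{2\pi\ii\Phi(\gamma_k)}$, where $(\gamma,\gamma',\gamma'')$ is a real
standard Gaussian vector and $\Phi$ is the normal distribution function. Then
$s$ is $\sqrt{2\pi}$-Lipschitz in $\gamma$. So $h$ is a Lipschitz function of
the Gaussian vector, with constant at most $\sqrt{32\pi+3\sigma^2}\le11$. For
every $j$, Lemma~\ref{le:gauss} and~\eqref{local} give
\[
\Prob\big(|H_{j,I}h|\ge\tfrac14\big)
\le4\exp\Big(-\frac L{64\cdot121\cdot7c}\Big)\le4m^{-3}.
\]
Also $\Psi_j^*w$ is complex Gaussian with variance at most $3/(16L)$, so
$\Prob(|\Psi_j^*w|\ge\frac34)\le m^{-3}$. Extend $h$ by zero outside $I$. With
probability at least $1-5m^{-2}$ we thus have $\|\Psi^*w\|_\infty<\frac34$ and
\begin{equation}\label{key}
\|b\|_\infty<1,\qquad\text{where } b:=\Psi^*w-Hh .
\end{equation}

Assume~\eqref{key}. Then $p=b_I$ in~\eqref{fixed}. Put $\hat z=z+h$ and
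$u=\Psi^*(y-\Psi\hat z)=b-h$. For $j\notin I$ we have $\hat z_j=0$ and
$|u_j|=|b_j|<1$. For $k\in I$ we have $|z_k+b_k|>1$, and~\eqref{fixed} gives
\[
u_k=\sgn(z_k+b_k),\qquad\hat z_k=(|z_k+b_k|-1)\,u_k\ne0 .
\]
Thus $\supp(\hat z)=I$ and $u^*\hat z=\|\hat z\|_1$. Expanding the square, we
obtain for every $v\in\CC^m$
\[
\Lambda(v)-\Lambda(\hat z)
=\tfrac12\|\Psi(v-\hat z)\|_2^2+\big(\|v\|_1-\Real u^*v\big).
\]
Both terms are nonnegative. The second vanishes only if $v$ is supported in
$I$. The first then vanishes only if $v=\hat z$, since $\Psi_I$ is injective
by~\eqref{local}.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{th:main}]
We have $m=N_\tau N_\beta\le N_t^3$, and~\eqref{hyp} gives
$K/m\le c_0/(N_TL)$. Since $K\ge1$, a small enough $c_0$ forces $K\le m/2$ and
forces $m$ to exceed any given absolute constant. In particular we may assume
$2m^{-1/16}\le c/L$. We also take $c_0\le c/24$.

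The conclusions of Lemma~\ref{le:radar} then imply~\eqref{global}. They also
give $\|\Psi_j\|_2^2\le\frac32$ for all $j$, and
$|z_k|\ge\sqrt{N/2}\,|x_k|\ge2\lambda$ for $k\in I$. We apply
Lemma~\ref{le:support} conditionally on $S$, and then Lemma~\ref{le:lasso}
conditionally on $S$ and $I$. Moreover
$\Exp e^{\|w\|_2^2/(2\sigma^2)}=2^N$, so $\|w\|_2\le2\sigma\sqrt N$ except with
probability $e^{-N}$, where $N\ge m^{1/4}$. The total failure probability is
$\OO(m^{-2})$, which is at most $1/m$ because $m$ is large.

Outside these failures the lasso selects $I$. Hence $\tilde z=D\tilde x$
vanishes off $I$, and
\[
\tilde z_I-z_I=(\Id+H_{I,I})^{-1}\Psi_I^*w .
\]
Given $S$ and $x$, the right side is a nondegenerate Gaussian vector. So,
outside a null event, no entry of $\tilde z_I$ vanishes and
$\supp(\tilde x)=I$. Furthermore
\[
\|\tilde z-z\|_2\le2\cdot\tfrac34\lambda\sqrt K\le\tfrac34\|z\|_2,\qquad
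\|y\|_2\le\sqrt{3/2}\,\|z\|_2+\|w\|_2,
\]
and $\lambda\sqrt K\le\sigma\sqrt{8c_0N}\le\frac14\sigma\sqrt N$. Therefore
\[
\frac{\|\tilde z-z\|_2}{\|z\|_2}\,\|y\|_2
\le2\lambda\sqrt K+\tfrac34\|w\|_2\le2\sigma\sqrt N .
\]
Passing from $z$ to $x$ multiplies the relative error by at most the condition
number of $D$, which is at most $\sqrt3$. This proves~\eqref{concl}.
\end{proof}

\section{Recovery of targets in the Doppler case}\label{s:doppler}

The same argument gives the counterpart of~\cite[Theorem~5]{SF}. The bound on
$K$ printed there has an extra factor $N_f$, a misprint pointed out
in~\cite{DR}.

\begin{theorem}\label{th:doppler}
Theorem~\ref{th:main} also holds for the matrix $A$ of
Subsection~\ref{ss:doppler}, with $m=N_\tau N_fN_\beta$.
\end{theorem}

\begin{proof}
Now $m\le N_t^4$ and $K/m\le c_0/(N_TN_fL)$. It therefore suffices to prove
Lemma~\ref{le:radar} with $N_TN_f$ in place of $N_T$ in its conclusions.

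The unitary matrix $U=(M_fT_\tau)^*M_{f'}T_{\tau'}$ has trace zero unless
$(\tau,f)=(\tau',f')$. In~\eqref{entry}, replace $F$ by a unitary matrix that
diagonalizes $U$, and the exponentials by the eigenvalues of $U$. This shows
that $B_{j,k}$ is again an average of $n$ independent variables with the same
moment bounds, and that $\Exp B=\Id$.

Conjugating~\eqref{frame} by $\Id\otimes M_f$ and summing over $f$
gives~\eqref{frame} for the new matrix, with $\sum_fP_{\omega-f}$ in place of
$P_\omega$ (indices modulo $n$). Since
$2P_{\omega-f}|\xi_{\omega-f'}(\beta)|^2\le P_{\omega-f}^2+|\xi_{\omega-f'}(\beta)|^4$,
the final bounds on $\|B\|_\op$ and $\|B_j\|_2^2$ in~\eqref{norms} hold with
$N_TN_f$ in place of $N_T$. The rest of the proof is unchanged.
\end{proof}

\section{Conclusion}\label{s:conclusion}

The recovery theorem of Strohmer and Friedlander follows from a Fourier
transform, a Chernoff bound for a triangular matrix, and a contraction. The
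radar model enters only through Lemma~\ref{le:radar}. Lemmas~\ref{le:support}
and~\ref{le:lasso} give exact support recovery by the complex lasso for every
matrix satisfying~\eqref{global}. For other arrays or waveforms it is therefore
enough to check those three inequalities.

\section*{Appendix A}

We record three standard tail bounds. The first is Gaussian
concentration~\cite[Theorem~5.6]{BLM}, applied to real and imaginary parts.

\begin{lemma}\label{le:gauss}
Let $\gamma$ be a real standard Gaussian vector, and let $\varphi$ be a
complex-valued $M$-Lipschitz function with $\Exp\varphi(\gamma)=0$. Then
$\Prob(|\varphi(\gamma)|\ge t)\le4e^{-t^2/(4M^2)}$ for all $t>0$.
\end{lemma}

\begin{lemma}\label{le:moment}
Let $X_1,\dots,X_n$ be independent complex random variables with
$\Exp|X_l|^{64}=\OO(1)$. Their average is within $n^{-1/4}$ of its mean with
probability $1-\OO(n^{-16})$.
\end{lemma}

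\begin{proof}
Expand $\Exp|\sum_l(X_l-\Exp X_l)|^{64}$. A term vanishes if some index occurs
in it exactly once. There remain $\OO(n^{32})$ terms, each of size $\OO(1)$ by
H\"older's inequality. Markov's inequality at level $(n^{3/4})^{64}=n^{48}$
gives the claim.
\end{proof}

The last bound is the matrix Chernoff inequality of Ahlswede and
Winter~\cite{AW}, in a form for adapted sequences (see~\cite{Tr11}). Its proof
uses the Golden--Thompson inequality~\cite[Section~IX.3]{Bha}, which says that
$\trace e^{X+Y}\le\trace(e^Xe^Y)$ for Hermitian matrices $X$ and $Y$.

\begin{lemma}\label{le:chernoff}
Let $v_1,\dots,v_K\in\CC^d$ be adapted to a filtration $({\cal F}_t)$, with
$\|v_t\|_2^2\le R$ and $\Exp(v_tv_t^*\mid{\cal F}_{t-1})\preceq(\nu/K)\Id$.
Then
\[
\Prob\Big(\Big\|\sum_{t=1}^Kv_tv_t^*\Big\|_\op>2\nu+3RL\Big)\le dm^{-3}.
\]
\end{lemma}

\begin{proof}
Let $Y_t=R^{-1}\sum_{l\le t}v_lv_l^*$. Since $e^a\le1+2a$ on $[0,1]$, we have
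$e^{v_tv_t^*/R}\preceq\Id+2v_tv_t^*/R$. The Golden--Thompson inequality gives
\[
\Exp\big(\trace e^{Y_t}\mid{\cal F}_{t-1}\big)
\le\Big(1+\frac{2\nu}{KR}\Big)\trace e^{Y_{t-1}} .
\]
Hence $\Exp e^{\|Y_K\|_\op}\le\Exp\trace e^{Y_K}\le de^{2\nu/R}$, and Markov's
inequality gives the claim.
\end{proof}

\section*{Appendix B}

This appendix is not used in the proofs above. It shows that, with
$\lambda=2\sigma\sqrt{2L}$, support recovery fails if $\Psi$ is replaced by $A$
in~\eqref{lasso}, even for $K=1$.

Condition on $A$ and $x$, let $I=\{k\}$, and fix $j\ne k$. Let $Q$ be the
orthogonal projection onto $A_k^\perp$. For large $m$, Lemma~\ref{le:radar}
with $D=\sqrt N\,\Id$ gives $\|QA_l\|_2^2\ge N/2$ for all $l\ne k$, with
probability $1-\OO(m^{-2})$.

The lasso restricted to the column $A_k$ has residual $Qw+\alpha A_k$, where
$\alpha$ is a function of $A_k^*w$ and hence independent of $Qw$. Its solution
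can solve the full problem only if
\[
|A_j^*Qw+\alpha A_j^*A_k|\le\lambda .
\]
Since $A_j^*Qw\sim{\cal CN}(0,\sigma^2\|QA_j\|_2^2)$, this has probability at
most $\lambda^2/(\sigma^2\|QA_j\|_2^2)\le16L/N$, which tends to zero as
$m\to\infty$. Debiasing does not help: a least squares fit on a larger set can
have support $\{k\}$ only if $A_l^*Qw=0$ for some $l\ne k$, which is a null
event.

One must therefore normalize the columns or multiply $\lambda$ by $\sqrt N$.
These are the two choices of $D$ covered by Theorem~\ref{th:main}.

\end{document}
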